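\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
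\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}

\title[Existence of balanced metrics]{Existence of balanced metrics on vector bundles and polarised manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez and Ross proved that, for generic $\alpha$, a limit of $\alpha$-balanced metrics on a triple $(X,L,E)$ consists of a constant scalar curvature K\"ahler metric and a Hermitian-Einstein metric, and they conjectured a converse. We determine the limits exactly, with no assumption on automorphisms, for a set of parameters containing every generic positive linearisation. Two further conditions appear. It follows that the conjecture holds when $(X,L)$ has discrete automorphism group and $E$ is simple, and in that case balanced metrics exist for almost every $\alpha$, positive or not. An example on $\PP^2$ shows that discreteness of the automorphism group of the triple is not enough. For the special values of $\alpha$ we show that every non-degenerate solution of the coupled equations is a limit of balanced metrics.
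\end{abstract}

\maketitle

\section{Introduction}

A constant scalar curvature K\"ahler (cscK) metric on a polarised manifold with discrete automorphism group is a limit of balanced metrics, by a theorem of Donaldson \cite{D1}. Wang \cite{W} proved the corresponding statement for the Hermitian-Einstein metric on a stable bundle. Both theories have two halves: one identifies the limit of a convergent sequence of balanced metrics, and the other produces the sequence.

Garcia-Fernandez and Ross \cite{GR} introduced a balanced condition in which the manifold and the bundle vary together. They proved the first half and conjectured the second. In this paper we find conditions that are both necessary and sufficient, and use them to settle the conjecture.\medskip

To state the results, let $X$ be a compact connected complex manifold of dimension $n$, with an ample line bundle $L$ and a holomorphic vector bundle $E$ of rank $r$. A \emph{pair} $m=(h,H)$ consists of hermitian metrics on $L$ and $E$ such that $\omega=iF_h$ is K\"ahler. We write $F=F_H$, $\chi=i\tr F$, $u=\Lambda\chi$, $S=\Lambda\Ric$ and $\omega^{[j]}=\omega^j/j!$. For $\alpha\in\RR^{n+2}$ let
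\[
P(\omega_1,\omega_2)=\sum_{p=0}^{n+1}\alpha_p\,\omega_1^p\,\omega_2^{n+1-p},
\]
regarded as a polynomial in two variables with partial derivatives $P_i$, $P_{ij}$. Substituting $\omega_1=k\omega$ and $\omega_2=rk\omega+\chi$ in $P_1$ and $P_2$ gives forms
\begin{equation}\label{eq:dV}
dV_1=\sum_{j=0}^n\beta_jk^{n-j}\chi^j\wedge\omega^{[n-j]},\qquad
dV_2=\sum_{j=0}^n\gamma_jk^{n-j}\chi^j\wedge\omega^{[n-j]},
\end{equation}
where the constants $\beta_j,\gamma_j$ are linear in $\alpha$. As in \cite{GR} \emph{we always assume $\beta_0\gamma_0\ne0$}, so that these are volume forms for large $k$. The pair is \emph{$\alpha$-balanced} with respect to $k$ if the Bergman functions of $L^k$ and $E\otimes L^k$, computed with $dV_1/\int dV_1$ and $dV_2/\int dV_2$ respectively, are constant multiples of the identity. We call $m$ an \emph{$\alpha$-limit} if it is the $C^\infty$ limit of pairs $m_k$ that are $\alpha$-balanced with respect to $k$ for all large $k$.

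The behaviour of the problem is governed by the number
\[
\tau=\frac{\beta_1(\beta_0+r\gamma_0)}{\beta_0\gamma_0}.
\]
The generic parameters of \cite{GR} are those with $\tau\neq0$. For these, \cite[Theorem 1.1]{GR} says that an $\alpha$-limit satisfies
\begin{enumerate}[(a)]
\item $S=\hat S$ and $i\Lambda F=\lambda\Id$, where $\hat S$, $\lambda$ are topological constants.
\end{enumerate}
We need two more conditions. With $R$ the curvature of $\omega$, put
\begin{gather*}
\ch_2=\tfrac12\tr(iF)^2,\qquad \Td_2=\tfrac18\Ric^2-\tfrac1{24}\tr(iR)^2,\\
\Theta=(\beta_0+r\gamma_0)\Td_2+\gamma_0\bigl(\ch_2+\tfrac12\chi\wedge\Ric\bigr)-\tfrac12\gamma_1\chi^2 .
\end{gather*}
For a $(2,2)$-form $\Theta'$ define the function $\{\Theta'\}$ by $\{\Theta'\}\omega^{[n]}=\Theta'\wedge\omega^{[n-2]}$; it is zero if $n=1$. The conditions are
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $\int_Xf\{\Theta\}\omega^{[n]}=0$ for every Killing potential $f$ of $\omega$ with mean zero;
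\item the weight $w_k\colon\Lie\Aut(X,L,E)\to\RR$ vanishes for all large $k$.
\end{enumerate}
The weight is defined in \eqref{eq:weight} and does not depend on the metrics. Condition (b) does depend on them in general, and it involves vector fields that need not lift to $E$.

\begin{theorem}\label{th:main}
Let $(X,L,E)$ be any triple.
\begin{enumerate}
\item If $\tau\ne0$, every $\alpha$-limit satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\item If $\tau>0$, every pair satisfying {\rm(a)}, {\rm(b)} and {\rm(c)} is an $\alpha$-limit.
\item A pair that satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} for all $\alpha$ is an $\alpha$-limit for almost every $\alpha$ with $\tau<0$.
\end{enumerate}
In {\rm(2)} and {\rm(3)} the balanced pairs can be chosen to have a complete $C^\infty$ asymptotic expansion in powers of $1/k$.
\end{theorem}

Conditions (b) and (c) are linear in $\alpha$. For a given pair they therefore hold either for all $\alpha$ or only on a null set.

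The conjecture in \cite[\S1]{GR} is that (a) implies the existence of balanced metrics and the asymptotic stability of the triple, at least for generic $\alpha$ giving a positive linearisation. Positivity and stability are recalled in \S\ref{sec:stabdef}; for example, $\alpha$ is positive if all $\alpha_p>0$.

\begin{theorem}\label{th:conj}\
\begin{enumerate}
\item If $\alpha$ is positive then $\beta_0,\gamma_0>0$ and $\beta_1\geq0$. So every generic positive $\alpha$ has $\tau>0$.
\item Suppose that $\Aut(X,L)/\CC^*$ is discrete, $E$ is simple, and $m$ satisfies {\rm(a)}. Then $m$ is an $\alpha$-limit for every $\alpha$ with $\tau>0$ and for almost every $\alpha$ with $\tau<0$. For generic positive $\alpha$ the triple is asymptotically stable, and the balanced pairs are unique up to scale.
\item There is a slope stable bundle $E$ of rank $3$ on $\PP^2$ such that $(\PP^2,\cO(1),E)$ satisfies {\rm(a)} and has only scalar infinitesimal automorphisms, but for every positive $\alpha$ and all large $k$ it is unstable and has no $\alpha$-balanced pair.
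\end{enumerate}
\end{theorem}

Part (2) covers stable bundles on Calabi--Yau manifolds, the case singled out in \cite{GR}. Some hypothesis on automorphisms was to be expected. For polarised manifolds, Mabuchi \cite{M1,M2} and Futaki \cite{Fu} showed that the analogue of (c) is the exact obstruction to approximating a cscK metric by balanced ones, and it can be non-zero \cite{OSY,DZ}. Part (3) shows that triples have a further obstruction, present even when (c) is vacuous. Moment map conditions resembling (b) were found by Hong \cite{Ho} for cscK metrics on ruled manifolds (see also \cite{LS}), and the density $\{\ch_2\}$ is familiar from the coupled equations of \cite{AGG}.\medskip

For the special parameters, where $\tau=0$, an $\alpha$-limit solves the coupled equations of \cite{GR},
\begin{equation}\label{eq:coupled}
\begin{gathered}
(i\Lambda F)_0=0,\qquad \tfrac12S-\tfrac{\beta_1}{\beta_0}u=\lambda',\\
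\tfrac12\Box u-\lambda'u+\bigl\{\ch_2+\tfrac12\chi\wedge\Ric-\kappa\chi^2\bigr\}=c .
\end{gathered}
\end{equation}
Here the subscript $0$ denotes the trace-free part, $\Box=-\Lambda i\partial\dbar$, the constants $\lambda',c$ are topological, and $\kappa=r(\gamma_2/\gamma_0-\beta_2/\beta_0)$. (This coefficient is computed in Appendix~\ref{sec:app}, and differs from the one in the arXiv version of \cite{GR}.) Call a solution \emph{non-degenerate} if the only solutions of the linearised equations are the constant rescalings of $h$ and $H$.

\begin{theorem}\label{th:coupled}
If $\tau=0$, every non-degenerate solution of \eqref{eq:coupled} is an $\alpha$-limit.
\end{theorem}

By Theorem~\ref{th:conj}(1), the case $\tau=0$, $\beta_1\ne0$, in which the equations are truly coupled, never comes from a positive linearisation. This answers another question left open in \cite{GR}. We do not know whether the null set in Theorem~\ref{th:main}(3) can be removed, and we prove nothing about degenerate solutions of \eqref{eq:coupled}.\medskip

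The proof follows Donaldson's plan \cite{D1} of constructing a formal solution and then perturbing it. His perturbation uses convexity, which is not available for all our parameters. We use instead that the linearised equation is a semiclassical pseudodifferential operator, whose symbol has eigenvalues $e^{-t}(1+\mu t)-1$ with $\mu\in\{0,1,1-\tau\}$. The comparison of the Berezin transform with the heat operator behind this is due to Donaldson and Liu--Ma \cite{LM}, and related spectral methods for balanced metrics appear in \cite{Fi,IP}. When $\tau<0$ the symbol vanishes at some $t>0$. We avoid this resonance by moving a parameter, an idea familiar from singular perturbation theory \cite{MaMo}.\medskip

\noindent{\bf Outline:} \S\ref{sec:prelim} sets up the balanced condition, the weight and stability, and \S\ref{sec:bergman} gives the Bergman kernel asymptotics. In \S\ref{sec:limits} we prove necessity and construct formal solutions, which are perturbed to exact ones in \S\ref{sec:existence}. Theorem~\ref{th:conj} is proved in \S\ref{sec:stability}. Two calculations are left to Appendix~\ref{sec:app}.

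\section{Balanced conditions and automorphisms}\label{sec:prelim}

\subsection{Preliminaries}
Put $\eps=1/k$. A sequence is \emph{negligible} if it is $O(k^{-N})$ for every $N$, in every $C^l$ norm unless a norm is specified. We write $\|\cdot\|_l$ for the norm of the Sobolev space $L^2_l$. Euler's identity for $P$ gives
\begin{equation}\label{eq:euler}
\gamma_0=\beta_1+r\gamma_1,\qquad (n-1)!\,P_{11}(1,r)=\beta_0-r\beta_1,
\end{equation}
and, for $n\geq2$, $\gamma_1=2(\beta_2+r\gamma_2)$. Also $(n-1)!P_{12}(1,r)=\beta_1$ and $(n-1)!P_{22}(1,r)=\gamma_1$.

Let $E_1$ be the trivial hermitian line bundle and $E_2=E$, with ranks $r_i$ and curvatures $F_i$. Put $W_i=H^0(E_i\otimes L^k)$, $N_i=\dim W_i$ and $V_i=\int_XdV_i$. Write $dV_1=\beta_0k^n\nu_1$ and $dV_2=\gamma_0k^n\nu_2$. Then $\nu_i=\varphi_i\omega^{[n]}$ with $\varphi_i=1+\eps\varphi_i^1+\eps^2\varphi^2_i+\cdots$, where
\[
\varphi_1^1=\tfrac{\beta_1}{\beta_0}u,\quad \varphi_1^2=\tfrac{\beta_2}{\beta_0}\{\chi^2\},\quad
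\varphi_2^1=\tfrac{\gamma_1}{\gamma_0}u,\quad \varphi_2^2=\tfrac{\gamma_2}{\gamma_0}\{\chi^2\}.
\]
Let $K_i(p,q)$ be the Bergman kernel of $W_i$ for the volume form $\nu_i$, and set
\[
c_i=\frac{r_i}{N_i}\int_X\nu_i,\qquad B_i(p)=c_iK_i(p,p),\qquad \Phi=k(B-\Id),
\]
where $B=(B_1,B_2)$. The constants $c_i$ are topological, and
\begin{equation}\label{eq:meanzero}
\int_X\tr\Phi_i\,\nu_i=0 .
\end{equation}
A pair is $\alpha$-balanced exactly when $\Phi=0$.

Let $\EE=\RR\oplus\operatorname{Herm}(E,H)$. A section $x=(\phi,\psi)$ of $\EE$ defines a new pair $m_x=(he^{-\phi},H(e^{-\psi}\cdot,\cdot))$, and so a tangent vector to the space of pairs. We write $D$ for differentiation along such vectors. The metrics on $L^k$ and $E\otimes L^k$ move with velocity
\[
a=a(x)=(k\phi,\,k\phi+\psi),
\]
and $D\omega_i=i\partial\dbar\tr a_i$. On sections of $\EE$ define
\begin{align*}
(\cK y)_i&=y_i-\frac{\sum_jP_{ij}(\omega_1,\omega_2)\wedge i\partial\dbar\tr y_j}{dV_i}\,\Id,\\
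(\cB y)_i(p)&=c_i\int_XK_i(p,q)\,y_i(q)\,K_i(q,p)\,\nu_i(q),\\
\langle y,z\rangle&=\beta_0\int_Xy_1z_1\,\nu_1+\gamma_0\int_X\tr(y_2z_2)\,\nu_2 .
\end{align*}
The pairing is non-degenerate but may be indefinite. Both $\cK$ and the Berezin transform $\cB$ are symmetric for it. Since $(\cK a)_i=a_i-D\nu_i/\nu_i$, the $L^2$ product on $W_i$ has derivative $-\int((\cK a)_is,s')\nu_i$. Differentiating the inverse Gram matrix and the fibre metric gives
\begin{equation}\label{eq:DB}
DB(x)=\cB\cK a-Ba .
\end{equation}

\subsection{Automorphisms}\label{sec:aut}
An element $\zeta$ of $\fa=\Lie\Aut(X,L,E)$ consists of a holomorphic vector field $v$ and holomorphic operators $\nabla_v+\theta_L$ on $L$ and $\nabla_v+\theta_E$ on $E$, where $\theta_L,\theta_E$ are endomorphisms. It acts on each $W_i$. Put $\xi=v+\bar v$. The flow of $\zeta$ moves $m$ with velocity
\[
Y_\zeta(m)=(\theta_L+\theta_L^*,\ \theta_E+\theta_E^*).
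\]
With $a=a(Y_\zeta(m))$, this means that $\xi|s|^2=2\operatorname{Re}(\zeta s,s)-(a_is,s)$ for $s\in W_i$. In particular $i\partial\dbar\tr a_i=\Lie_\xi\omega_i$. Define the \emph{weight}
\begin{equation}\label{eq:weight}
w_k(\zeta)=\sum_{i=1}^2\Bigl(\frac{2r_iV_i}{N_i}\operatorname{Re}\tr(\zeta|W_i)-\int_X\tr a_i\,dV_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:weight}
The number $w_k(\zeta)$ is independent of $m$, and
\[
w_k(\zeta)=k^{n-1}\bigl\langle\Phi(m),\,\cK a(Y_\zeta(m))\bigr\rangle .
\]
\end{lemma}
\begin{proof}
Under a variation of $m$ with $D\omega_i=i\partial\dbar g_i$, where $g_i$ is the trace of the velocity, $\tr a_i$ varies by $\xi g_i$. After integrating by parts, the variation of $\sum\int\tr a_i\,dV_i$ is $\sum\int(\xi g_i\,dV_i+g_i\Lie_\xi dV_i)=0$. This proves the first claim.

From $\int\Lie_\xi(|s|^2\nu_i)=0$ we get $2\operatorname{Re}\int(\zeta s,s)\nu_i=\int((\cK a)_is,s)\nu_i$. Sum this over an orthonormal basis and use $\int\tr(\cK a)_i\,dV_i=\int\tr a_i\,dV_i$.
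\end{proof}

Fix a pair $m_0$. Let $\fh$ be the space of its Killing potentials, that is, of real functions $f$ for which the $(1,0)$-field $v$ defined by $\iota_v\omega=\frac i2\dbar f$ is holomorphic. Then $\nabla_v+f/2$ is a holomorphic operator on $L$, and it moves the metric $h=h_0e^{-\phi}$ with velocity $f_h=f+\xi\phi$. Let
\[
\fp=\{(f,\psi): f\in\fh,\ \psi=\psi^*,\ \dbar\psi=2\iota_vF\}.
\]
The last condition says that $\nabla_v+\psi/2$ is holomorphic on $E$. So we may regard $\fp$ as a real subspace of $\fa$, with $Y_\zeta(m_0)=\zeta$.

We use two standard facts about a cscK metric \cite[Chapter 4]{Sz}. The kernel of $DS$ is $\fh$, and the Futaki invariant $\int f_h(S_h-\hat S)\omega_h^{[n]}$ vanishes for all $f\in\fh$ and all $h$.

\subsection{Positivity and stability}\label{sec:stabdef}
Inner products $G=(G_1,G_2)$ on $W_1,W_2$ give an embedding of $X$ in the product of a projective space and a Grassmannian, and hence a Fubini--Study pair. Let $\pi_i(p)$ be the orthogonal projection of $W_i$ onto the complement of the sections vanishing at $p$. Along a geodesic $G(e^{-\sigma A}\cdot,\cdot)$, with $A=(A_1,A_2)$ hermitian, the Fubini--Study metrics move with velocity $a_i=\pi_iA_i\pi_i$. The Kempf--Ness functional $\cZ$ of the moment map of \cite[\S2]{GR} satisfies
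\begin{align}
\cZ'&=\sum_i\Bigl(\int_X\tr(\pi_iA_i)\,dV_i-\frac{r_iV_i}{N_i}\tr A_i\Bigr),\label{eq:Z1}\\
\cZ''&=\sum_i\int_X\tr(\pi_iA_i^2)\,dV_i-k^n\langle a,\cK a\rangle.\label{eq:Z2}
\end{align}
Its critical points are the $\alpha$-balanced embeddings. Up to a positive factor, $\cZ''$ is the curvature form $\Omega_\alpha$ of the linearisation of \cite{GR}, evaluated on the direction defined by $A$.

We call $\alpha$ \emph{positive} if, for all large $k$, we have $\cZ''\ge0$ everywhere, with equality only when $A$ comes from an element of $\fa$. This asks for positivity of $\Omega_\alpha$ only along the orbit of $X$. It holds if all $\alpha_p>0$, because then $P(\omega_1,\omega_2)$ dominates a positive multiple of $(\omega_1+\omega_2)^{n+1}$ on the ambient product.

For positive $\alpha$ let $\mu(A)=\lim_{\sigma\to\infty}\cZ'$. Since $\cZ$ is Lipschitz, this depends only on the weighted filtrations defined by $A$. For a one-parameter subgroup it is, up to a positive factor, the Hilbert--Mumford weight of the linearisation \cite{Zh,BHJ}. The triple is \emph{stable} at level $k$ if $\mu(A)>0$ unless both $A_i$ are scalar, and \emph{unstable} if some $\mu(A)<0$. It is \emph{asymptotically stable} if it is stable for all large $k$.

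\section{Bergman kernel asymptotics}\label{sec:bergman}

All expansions in this section are uniform when $m$ ranges over a set of pairs bounded in $C^\infty$ and bounded below, and $\alpha$ over a compact set.

\subsection{The diagonal}
For the volume form $\omega^{[n]}$, the Bergman function of $E\otimes L^k$ has a complete $C^\infty$ expansion
\[
(k/2\pi)^n\bigl(\Id+\eps(i\Lambda F+\tfrac12S)+\eps^2A(E)+\cdots\bigr),
\]
and by \cite[Theorem 1.2 and \S3]{GR}
\begin{equation}\label{eq:trA}
\tr A(E)=-\tfrac12\Box u-\tfrac r3\Box S+\bigl\{\ch_2+\tfrac12\chi\wedge\Ric+r\Td_2\bigr\}.
\end{equation}
Apply this to $E_i$ with its metric multiplied by $\varphi_i$. We obtain
\begin{equation}\label{eq:Bexp}
\varphi_iB_i=\hat c_i\Bigl(\Id+\eps\bigl(i\Lambda F_i+\tfrac12S\bigr)+\eps^2\bigl(A(E_i)+\Box\varphi_i^1\bigr)+\cdots\Bigr),
\end{equation}
where $\hat c_i=c_i(k/2\pi)^n=1+O(\eps)$. Thus $\Phi\sim\sum_{j\geq0}\eps^j\Phi^j$, and $\Phi^0_i$ equals $i\Lambda F_i+\frac12S-\varphi_i^1$ up to a constant fixed by \eqref{eq:meanzero}. By \eqref{eq:euler},
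\begin{equation}\label{eq:Phi0}
\begin{aligned}
\beta_0\Phi_1^0+\gamma_0\tr\Phi_2^0&=\tfrac12(\beta_0+r\gamma_0)(S-\hat S),\\
\Phi_2^0-\Phi_1^0\Id&=(i\Lambda F)_0+\tfrac\tau r(u-r\lambda)\Id .
\end{aligned}
\end{equation}
If $\tau\ne0$, it follows that $\Phi^0$ is an invertible constant linear combination of $S-\hat S$, $u-r\lambda$ and $(i\Lambda F)_0$.

\subsection{The linearisation}
Put $\hbar=\eps^{1/2}$. We use the calculus of $\hbar$-pseudodifferential operators, for which see \cite[Chapter 14]{Zw} and \cite[Appendix E]{DyZ}. Extend $\Box$ to $\EE$ as $\frac12\nabla^*\nabla$, and let $t\ge0$ denote the principal symbol of $\eps\Box$. For $x=(\phi,\psi)$ put
\[
|x|_l=\|\phi\|_{l+4}+\|\psi\|_{l+2}.
\]

\begin{proposition}\label{prop:berezin}\
\begin{enumerate}
\item $\cB$ is an $\hbar$-pseudodifferential operator of order $-\infty$ with principal symbol $e^{-t}$. For each $N$ it agrees, up to $O(\eps^N)$ on $L^2$, with an operator whose full symbol is smooth in $(\hbar,m,\alpha)$.
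\item For all $J$ and $l$,
\[
\Bigl\|D\Phi(x)-\sum_{j<J}\eps^jD\Phi^j(x)\Bigr\|_l\le C\eps^J|x|_{l+2J}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use the off-diagonal expansion of Dai--Liu--Ma \cite[Theorem 4.18$'$]{DLM}; see also \cite[Theorem 4.2.1]{MM}. It says that the Bergman kernel is negligible away from the diagonal, and that in geodesic coordinates and radial trivialisations centred at $p$,
\[
(2\pi/k)^nK(p,\exp_pZ)=\sum_{j<N}\hbar^jJ_j(p,Z/\hbar)\,e^{-|Z|^2/2\hbar^2}+R_N .
\]
Here $|Z|^2=g_{j\bar l}Z^j\bar Z^l$ for $\omega=ig_{j\bar l}\,dz^j\wedge d\bar z^l$, and the derivatives of $R_N$ of order $l$ are $O(\hbar^{N-l})$. Also $J_0=\Id$, and $J_j$ is a polynomial of the same parity as $j$, whose coefficients are polynomials in the curvatures and their derivatives at $p$.

Apply this to $E_i$ with its metric multiplied by $\varphi_i$, which is smooth in $\hbar^2$. Up to an operator whose kernel is $O(\hbar^{N-2n-l})$ in $C^l$, we find in local coordinates
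\[
\cB y(p)=\int_{\RR^{2n}}\Gamma(p,Z,\hbar)\,y(p+\hbar Z)\,dZ .
\]
The function $\Gamma$ is smooth in $(p,\hbar,m,\alpha)$, Schwartz in $Z$, and invariant under $(Z,\hbar)\mapsto(-Z,-\hbar)$. At $\hbar=0$ it is the probability density proportional to $e^{-|Z|^2}$. The symbol is the Fourier transform of $\Gamma$ in $Z$, and (1) follows since $N$ is arbitrary.

Now expand the integral in $\hbar$ by Taylor's formula. The odd terms vanish, and the coefficient of $\hbar^{2j}$ is a differential operator of order at most $2j$. By Minkowski's inequality the remainder of order $\hbar^{2J}$ is $O(\eps^J)$ as a map $L^2_{l+2J}\to L^2_l$. The operator $\cB\cK-B$ has an expansion of the same kind, since $\cK-1$ is $\eps$ times a second order operator smooth in $\eps$. By \eqref{eq:DB},
\[
D\Phi(x)=(\cB\cK-B)\bigl(k^2(\phi,\phi)+k(0,\psi)\bigr),
\]
so $D\Phi(x)$ has an expansion with the stated remainder. Integrating along a path of pairs and comparing with the expansion of $\Phi$ identifies the coefficients with $D\Phi^j(x)$.
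\end{proof}

By \eqref{eq:euler} we have $\cK=1+\eps M\Box+O(\eps^2)$, where $M$ is the following constant endomorphism of $\EE$. It vanishes on trace-free endomorphisms, and on scalar pairs $(y_1,y_2\Id)$ it has matrix
\[
M=\begin{pmatrix}1-r\beta_1/\beta_0&r\beta_1/\beta_0\\ \beta_1/\gamma_0&1-\beta_1/\gamma_0\end{pmatrix}.
\]
It is symmetric for the form $\mathsf b(y,z)=\beta_0y_1z_1+\gamma_0\tr(y_2z_2)$. Its eigenvalues are $0$, $1$ and $1-\tau$, and $M(1,\Id)=(1,\Id)$. Hence the operator
\[
\cL=\cB\cK-1\quad\text{has principal symbol}\quad \ell(t)=e^{-t}(1+tM)-1 .
\]
If $\tau\ge0$ then $\ell(t)$ is invertible for all $t>0$, because $e^t>1+t$. If $\tau<0$ it is invertible for $t>0$ except at the unique positive root $t_*$ of $e^t=1+(1-\tau)t$. In both cases $\ell(t)\to-1$ as $t\to\infty$.

\section{Limits of balanced metrics}\label{sec:limits}

\subsection{The second order equation}
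The equation $\Phi^0=0$ can be degenerate in directions that do not come from automorphisms. We recover the missing equations from the next term, by means of an auxiliary quantity $\Xi$ that vanishes whenever $\Phi$ does.\medskip

{\bf Case 1: $\tau\neq0$.} Fix a pair $m_0$ satisfying (a). For any pair $m=(h,H)$ define $\Xi(m)\in\fh^*$ by
\[
\Xi(m)(f)=k\bigl\langle\Phi(m),(f_h,f_h\Id)\bigr\rangle .
\]
By \eqref{eq:Phi0} the coefficient of $k$ is a multiple of the Futaki invariant, so it vanishes for all $m$. Hence $\Xi\sim\sum_{j\ge0}\eps^j\Xi^j$. By \eqref{eq:trA}, \eqref{eq:Bexp} and $\gamma_1=2(\beta_2+r\gamma_2)$,
\begin{equation}\label{eq:Xi0}
\Xi^0(m)(f)=\int_Xf_h\bigl(\{\Theta\}+\Sigma\bigr)\omega^{[n]},
\end{equation}
where $\Sigma$ is a linear combination of $1,u,S,\Box u,\Box S$ with constant coefficients. At $m_0$ the function $\Sigma$ is constant, and $\Xi(m)(1)=0$ by \eqref{eq:meanzero}. Thus $\Xi^0(m_0)=0$ is equivalent to (b).

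\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let $m_k\to m_0$ be balanced pairs. By uniformity of the expansions, $\Phi(m_k)=0$ gives $\Phi^0(m_0)=0$, which is (a), as in \cite{GR}. In the same way $\Xi(m_k)=0$ gives (b). Lemma~\ref{lem:weight} gives (c).
\end{proof}

{\bf Case 2: $\tau=0$.} Define the function
\[
\Xi=k(\tr\Phi_2-r\Phi_1).
\]
By \eqref{eq:Phi0} we again have $\Xi\sim\sum_{j\ge0}\eps^j\Xi^j$. In Appendix~\ref{sec:app} we find that, up to a topological constant,
\begin{equation}\label{eq:Xi0special}
\Xi^0=\tfrac12\Box u-\bigl(\tfrac12S-\tfrac{\beta_1}{\beta_0}u\bigr)u+\bigl\{\ch_2+\tfrac12\chi\wedge\Ric-\kappa\chi^2\bigr\}.
\end{equation}
So \eqref{eq:coupled} is equivalent to $\Phi^0=\Xi^0=0$. In this case we let $\fp$ denote the two-dimensional space of constant pairs $(\phi,\psi)$ with $\psi$ scalar.\medskip

From here to the end of \S\ref{sec:existence}, $m_0$ is either a pair satisfying (a), (b) and (c) in Case 1, or a non-degenerate solution of \eqref{eq:coupled} in Case 2. In both cases $\Phi^0(m_0)=\Xi^0(m_0)=0$, and $w_k$ vanishes on $\fp$ for large $k$.

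Let $T=(D\Phi^0,D\Xi^0)$ at $m_0$, defined on the space with norm $|x|_2$. We take its target to be $L^2_2(\EE)\oplus\fh^*$ in Case 1, and $\{y\in L^2_2(\EE):\tr y_2=ry_1\}\oplus L^2$ in Case 2.

\begin{lemma}\label{lem:T}
$T$ is Fredholm, of index $-\dim\fh$ in Case 1 and $0$ in Case 2, and $\ker T\subset\fp$.
\end{lemma}
\begin{proof}
In Case 1, the linearisation of $(S,i\Lambda F)$ is $(-\Box^2\phi,-\Box\psi)$ modulo compact operators. So $D\Phi^0$ has index zero. If $x=(f,\psi)$ lies in its kernel then $f\in\fh$, and we show in Appendix~\ref{sec:app} that
\begin{equation}\label{eq:hessian}
D\Xi^0(x)(f)=-\gamma_0\|\dbar\psi-2\iota_vF\|_0^2 .
\end{equation}
Hence $Tx=0$ implies $x\in\fp$.

In Case 2, the linearisation of $(\Phi_1^0,(\Phi^0_2)_0,\Xi^0)$ is, modulo compact operators,
\[
\bigl(-\tfrac12\Box^2\phi+\tfrac{\beta_1}{\beta_0}\Box\tr\psi,\ -\Box\psi_0,\ -\tfrac12\Box^2\tr\psi\bigr).
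\]
This is triangular, with diagonal entries of index zero. The statement about the kernel is the non-degeneracy hypothesis.
\end{proof}

\subsection{Formal solutions}

\begin{proposition}\label{prop:formal}
There is a smooth path $x(\eps)$ of sections of $\EE$, with $x(0)=0$, such that the pairs $\tilde m_k=(m_0)_{x(1/k)}$ have $\Phi(\tilde m_k)$ negligible. If $\tau\ne0$ and $m_0$ satisfies {\rm(a)--(c)} for all $\alpha$, the path can locally be chosen to depend smoothly on $\alpha$.
\end{proposition}
\begin{proof}
We construct the Taylor coefficients $x_j$ inductively. Suppose that $x_1,\dots,x_{j-1}$ have been chosen so that $\Phi$ and $\Xi$ are $O(\eps^j)$ along the path; for $j=1$ this holds by hypothesis. Let $(y,o)$ be their coefficients of $\eps^j$. Adding $\eps^jx_j$ to the path adds $Tx_j$ to $(y,o)$. So we must show that $(y,o)$ lies in the image of $T$.

In Case 1 we claim that, with pairings taken at $m_0$ and $\eps=0$,
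\begin{equation}\label{eq:constraints}
\begin{aligned}
\langle y,(f,f\Id)\rangle&=0&&\text{for } f\in\fh,\\
o(f)+\langle y,(\Box f,\Box f\Id+\psi)\rangle&=0&&\text{for }(f,\psi)\in\fp .
\end{aligned}
\end{equation}
The first line holds because $\langle\Phi,(f_h,f_h\Id)\rangle=\eps\,\Xi(f)=O(\eps^{j+1})$. For the second, let $\zeta=(f,\psi)$. Along the path,
\[
\cK a(Y_\zeta)=k(f_h,f_h\Id)+(\Box f,\Box f\Id+\psi)+O(\eps),
\]
and this pairs to zero with $\Phi$ by Lemma~\ref{lem:weight} and (c).

The conditions \eqref{eq:constraints} are $\dim\fh+\dim\fp$ independent linear conditions. They hold for every choice of $x_j$, so the image of $T$ satisfies them too. By Lemma~\ref{lem:T} this image has codimension $\dim\fh+\dim\ker T\le\dim\fh+\dim\fp$. Therefore $\ker T=\fp$, and the image is exactly the space defined by \eqref{eq:constraints}.

In Case 2 we have $\tr y_2=ry_1$, since $\eps\,\Xi=O(\eps^{j+1})$. Also $k(\varphi_2-\varphi_1)=u/r+O(\eps)$, so \eqref{eq:meanzero} gives
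\[
\int_Xy_1\,\omega^{[n]}=0,\qquad\int_X(o+uy_1)\,\omega^{[n]}=0 .
\]
These two independent conditions define the image of $T$, by the same count.

In either case there is a unique $x_j$ orthogonal to $\fp$ with $Tx_j=-(y,o)$. It is smooth by elliptic regularity. Under the last hypothesis of the statement it depends smoothly on $\alpha$, because $\ker T$ does not vary. Borel's lemma, with parameters, now gives the path.
\end{proof}

\section{Existence of balanced metrics}\label{sec:existence}

In this section $\cB$, $\cK$, $\cL$ and $\langle\,,\rangle$ are computed at $\tilde m_k$ unless stated otherwise, while $\Box$ and the Sobolev norms are those of $m_0$. We identify the bundle $\EE$ of a pair $m_x$ with that of $m$ by conjugating with the isometry $e^{-\psi/2}$. For $\tilde m_k$ and $m_0$ this conjugation is $1+O(\eps)$, so it does not affect principal symbols.

\subsection{Resonances}
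Let $\tau<0$. For a compact interval $I\subset(0,\infty)$ let $U_k$ be the span of the eigensections of $\eps\Box$ with eigenvalue in $I$. By Weyl's law $\dim U_k=O(k^n)$. Call $\alpha$ \emph{non-resonant} if, for some $I$ containing $t_*$ in its interior and all large $k$,
\begin{equation}\label{eq:nonres}
\|\cL a\|_0\ge k^{-3n-4}\|a\|_0\qquad\text{for all }a\in U_k .
\end{equation}

\begin{lemma}\label{lem:resonance}
If $m_0$ satisfies {\rm(a)--(c)} for all $\alpha$, then almost every $\alpha$ with $\tau<0$ is non-resonant.
\end{lemma}
\begin{proof}
The function $\tau$ is rational and non-constant. By Fubini's theorem it is enough to treat a short segment $\alpha(\sigma)$ on which $\dot\tau\ne0$, with one interval $I$ for all $\sigma$. Call $\sigma$ \emph{bad} if \eqref{eq:nonres} fails for some unit vector $a$, and call such an $a$ a quasimode.

The bilinear form $\cQ_\sigma(a,a')=\langle\cL a,\cK a'\rangle$ on $U_k$ is symmetric. So it is $O(k^{-3n-4})$ on unit vectors if either argument is a quasimode for $\sigma$. By Proposition~\ref{prop:berezin}(1) we may change $\cQ_\sigma$ by $O(k^{-3n-4})$, which preserves this property, so that its first two $\sigma$-derivatives are bounded uniformly in $k$ and
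\begin{gather*}
\dot\cQ_\sigma(a,a')=\int_X\mathsf q_\sigma(\eps\Box)(a,a')\,\omega^{[n]}+O(\hbar),\\
\mathsf q_\sigma(t)=\partial_\sigma\,\mathsf b\bigl(\ell(t)\,\cdot\,,(1+tM)\,\cdot\,\bigr).
\end{gather*}

We claim that there is $c>0$ with $|\dot\cQ_\sigma(a,a)|\ge c$ for every quasimode $a$ for $\sigma$, when $k$ is large. The eigenvector of $M$ with eigenvalue $\mu=1-\tau$ is $e=(r\gamma_0,-\beta_0\Id)$, and
\[
\mathsf b(e,e)=r\beta_0\gamma_0(\beta_0+r\gamma_0)\ne0 .
\]
On $I$ the only zero of an eigenvalue of $\ell$ is the simple zero at $t_*$ in the direction $e$. Since $\cL=\ell(\eps\Box)+O(\hbar)$, a quasimode has the form $a=ge+O(\hbar)$, with $g$ a function and $(\eps\Box-t_*)g=O(\hbar)$ in $L^2$. As $\ell(t_*)e=0$, the variations of $e$ and $\mathsf b$ do not contribute to $\mathsf q_\sigma(t_*)(e,e)$, and we get
\[
\mathsf q_\sigma(t_*)(e,e)=\mathsf b(e,e)\,(1+\mu t_*)\,e^{-t_*}t_*\,\dot\mu=-\mathsf b(e,e)\,t_*\dot\tau\neq0 .
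\]
This proves the claim.

Put $\delta=k^{-n-1}$ and $\eta=k^{-2n-3}$. Suppose that an interval of length $\delta$ contains $d=\dim U_k+1$ bad values $\sigma_i$ at mutual distance at least $\eta$, with quasimodes $a_i$. For $i\ne j$ both $\cQ_{\sigma_i}(a_i,a_j)$ and $\cQ_{\sigma_j}(a_i,a_j)$ are $O(\eta\delta)$. By the mean value theorem $\dot\cQ_{\sigma_1}(a_i,a_j)=O(\delta)$, while $|\dot\cQ_{\sigma_1}(a_i,a_i)|\geq c/2$. Since $d\delta\to0$, this matrix is diagonally dominant. Then the $a_i$ are linearly independent, which is impossible.

So the bad set has measure $O(\delta^{-1}k^n\eta)=O(k^{-2})$. By the Borel--Cantelli lemma, almost every $\sigma$ is bad for only finitely many $k$.
\end{proof}

\subsection{The linear estimate}
Assume from now on that $\tau\ge0$, or that $\tau<0$ and $\alpha$ is non-resonant. Fix an integer $l\geq n+8$.

\begin{proposition}\label{prop:linear}
There is a constant $C$ such that, for all large $k$ and all $x\in L^2_l$ orthogonal to $\fp$,
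\[
\|x\|_l\le k^C\|\cL a(x)\|_l .
\]
\end{proposition}
\begin{proof}
If not, then along a subsequence there are $x_k\perp\fp$ with $\|x_k\|_l=1$ such that $\cL a_k$ is negligible in $L^2_l$, where $a_k=a(x_k)$. Replace $a_k$ by $\cB\cK a_k$. This changes $x_k$ negligibly in $L^2_l$. Afterwards $a_k$ is polynomially bounded in every norm, and $\cL a_k$ is negligible in every norm.

\emph{Step 1: $x_k$ has low frequency.} Let $\theta_0$ be any cut-off function equal to $1$ near $t=0$, with small support. If $\tau<0$ let $\theta_*$ be a cut-off equal to $1$ near $t_*$ and supported in $I$; otherwise put $\theta_*=0$. The symbol $\ell$ is uniformly invertible on the support of $1-\theta_0-\theta_*$. The semiclassical elliptic parametrix therefore shows that $(1-\theta_0-\theta_*)(\eps\Box)a_k$ is negligible.

This holds for all such cut-offs, so $a_k$ is microlocally negligible on the support of $\theta_*'$. Hence
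\[
\cL\,\theta_*(\eps\Box)a_k=\theta_*(\eps\Box)\cL a_k+[\cL,\theta_*(\eps\Box)]a_k
\]
is negligible, and by \eqref{eq:nonres} so is $\theta_*(\eps\Box)a_k$.

Since $\Box$ commutes with $x\mapsto a(x)$, we conclude that for every $\delta>0$ the part of $x_k$ in the eigenspaces of $\Box$ with eigenvalue above $\delta k$ is negligible. In particular $|x_k|_2$ is bounded below by a power of $k$, so we can rescale to $|x_k|_2=1$ without affecting negligibility. Then $\limsup\eps|x_k|_4\le C\delta$ for every $\delta$, that is,
\begin{equation}\label{eq:lowfreq}
\eps|x_k|_4\to0 .
\end{equation}

\emph{Step 2: passage to the limit.} Since $\Phi(\tilde m_k)$ is negligible, \eqref{eq:DB} shows that $D\Phi(x_k)$ and $D\Xi(x_k)$ are negligible at $\tilde m_k$. Apply Proposition~\ref{prop:berezin}(2) with $J=1$ in $L^2_2$, and with $J=2$ in $L^2$. It gives
\[
D\Phi(x_k)=D\Phi^0(x_k)+O(\eps|x_k|_4),\qquad D\Xi(x_k)=D\Xi^0(x_k)+O(\eps|x_k|_4)
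\]
in the norms of the target of $T$. In the second formula there is no term in $\eps^{-1}$, because that term of $\Xi$ vanishes for all pairs.

Now \eqref{eq:lowfreq} and $\tilde m_k=m_0+O(\eps)$ give $Tx_k\to0$. The projection of $x_k$ to $\fp$ also tends to zero. By Lemma~\ref{lem:T} this forces $|x_k|_2\to0$, a contradiction.
\end{proof}

\subsection{Exact solutions}

\begin{proof}[Proof of Theorem~\ref{th:main}(2),(3) and Theorem~\ref{th:coupled}]
By Lemma~\ref{lem:resonance} we may work under the assumption of Proposition~\ref{prop:linear}. Let $\mathsf J$ multiply the two components of $\EE$ by the signs of $\beta_0$ and $\gamma_0$. For $x\in L^2_l$ orthogonal to $\fp$ and $\zeta\in\fp$ define
\[
\Psi(x,\zeta)=B\bigl((\tilde m_k)_x\bigr)-\Id-\mathsf Ja(\zeta)\ \in L^2_l(\EE).
\]

For a pair $m$ put $z_\zeta=\cK a(Y_\zeta(m))$, computed at $m$. If $m$ is within $O(\eps)$ of $m_0$ in $L^2_l$, then $z_\zeta=a(\zeta)+O(\eps\|a(\zeta)\|_0)$ uniformly on $X$. Therefore, at such $m$,
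\begin{equation}\label{eq:pairing}
\langle\mathsf Ja(\zeta),z_\zeta\rangle\ge c\|a(\zeta)\|_0^2,\qquad\langle B-\Id,z_\zeta\rangle=0 ,
\end{equation}
with $c>0$. The second statement is Lemma~\ref{lem:weight}, which extends to $L^2_l$ pairs by continuity.

Up to an operator of negligible norm, the derivative of $\Psi$ at the origin is
\[
(x,\zeta)\longmapsto y=\cL a(x)-\mathsf Ja(\zeta).
\]
This map has index zero, as $\cB$ has finite rank. Differentiating the second part of \eqref{eq:pairing} at $\tilde m_k$ shows that $\langle\cL a(x),z_\zeta\rangle$ is a negligible multiple of $\|x\|_l\|a(\zeta)\|_0$. Pairing $y$ with $z_\zeta$ thus gives
\[
\|a(\zeta)\|_0\le C\|y\|_0+O(k^{-\infty})\|x\|_l .
\]
Together with Proposition~\ref{prop:linear}, this shows that $D\Psi(0)$ is invertible, with inverse bounded by a power of $k$.

The second derivative of $\Psi$ is bounded by a power of $k$ on the ball $\|x\|_l\le1/k$. Indeed, $B$ is formed from the fibre metrics and the inverse Gram matrices of bases that are orthonormal at $\tilde m_k$. On this ball the Gram matrices are bounded above and below, and the basis sections are polynomially bounded in every $C^j$.

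Since $\Psi(0)$ is negligible, the contraction mapping theorem gives a zero $(x,\zeta)$ of $\Psi$ that is negligible in $L^2_l$. At $m_k=(\tilde m_k)_x$ we have $B-\Id=\mathsf Ja(\zeta)$, and \eqref{eq:pairing} forces $\zeta=0$. So $m_k$ is $\alpha$-balanced.

Finally, $m_k$ is the Fubini--Study pair of its own normalised $L^2$ products, so it is smooth. These products differ negligibly from those of $\tilde m_k$, whose Fubini--Study pair differs negligibly from $\tilde m_k$. Hence $m_k-\tilde m_k$ is negligible in every $C^j$. This gives the convergence to $m_0$ and the asymptotic expansion.
\end{proof}

\section{Stability of triples}\label{sec:stability}

\subsection{Positive linearisations}

\begin{proof}[Proof of Theorem~\ref{th:conj}(1)]
Fix any pair $m$, and let $G$ be its $L^2$ products. The Fubini--Study pair of $G$ is $m+O(\eps)$, after scaling. Fix $t>0$. By Weyl's law there are unit eigenfunctions $g_k$ of $\eps\Box$ with eigenvalues tending to $t$. Let $y^0$ be a constant scalar pair, put $y=g_ky^0$, and let $A_i$ be the Toeplitz operator of $y_i$ on $W_i$.

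Since $B=\Id+O(\eps)$, we have $a=\cB y+O(\eps)$ and $\int\pi_i\nu_i=c_i(\Id+O(\eps))$. Also $c_i\tr A_i^2=\int\tr(y_i(\cB y)_i)\nu_i$. Therefore \eqref{eq:Z2} and Proposition~\ref{prop:berezin}(1) give
\[
k^{-n}\cZ''=\langle y,\cB y\rangle-\langle\cB y,\cK\cB y\rangle+o(1)\longrightarrow-e^{-t}\,\mathsf b(y^0,\ell(t)y^0).
\]
If $\alpha$ is positive, this limit is non-negative for all $t$ and $y^0$. Letting $t\to\infty$ gives $\beta_0,\gamma_0>0$. Dividing by $t$ and letting $t\to0$ gives
\[
0\le\mathsf b(y^0,(1-M)y^0)=r\beta_1(y^0_1-y^0_2)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conj}(2)]
Here $\fh=\RR$ and $\fa$ consists of scalars. So (b) and (c) hold for every $\alpha$, and Theorem~\ref{th:main} gives the existence statement.

Let $\alpha$ be generic and positive, so that $\tau>0$, and let $G$ be a balanced point. Every weighted filtration is defined by some $A$ that is hermitian for $G$. Along the corresponding geodesic $\cZ'(0)=0$, and $\cZ''>0$ unless both $A_i$ are scalar. This gives stability, and uniqueness of the critical point up to scale.
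\end{proof}

\begin{remark}
Suppose that $\Aut(X,L)/\CC^*$ is discrete and (a) holds, but $E$ is not simple. Then $E$ is a sum of stable bundles. The weight of the projection onto a stable summand $E'$ of rank $r'$ is $2V_2\bigl(r\,h^0(E'\otimes L^k)/N_2-r'\bigr)$, and these numbers determine $w_k$. So for $\tau>0$, balanced pairs exist for all large $k$ if and only if $E$ is Gieseker polystable.
\end{remark}

\subsection{An unstable triple}

\begin{proof}[Proof of Theorem~\ref{th:conj}(3)]
For $\delta\in\CC$ put $g_\delta=z_0^2z_1z_2+\delta z_0^3(z_1+z_2)$, and define a bundle $E^\delta$ on $\PP^2$ by
\[
0\to\cO(-4)\xrightarrow{\ (z_0^4,\,z_1^4,\,z_2^4,\,g_\delta)\ }\cO^{\oplus4}\to E^\delta\to0 .
\]
Let $E=E^1$ and $g=g_1$. The slope of $E$ is $4/3$.

\emph{Slope stability.} A destabilising subsheaf of rank one would give a section of $E(-2)$, and the sequence shows that there is none. One of rank two would give a section of $E^*(1)$, that is, a linear syzygy among the four quartics. There is none, because $z_0g$, $z_1g$, $z_2g$ are linearly independent modulo $(z_0^4,z_1^4,z_2^4)$. So $E$ is stable. By \cite{D2} it has a Hermitian-Einstein metric for the Fubini--Study metric, and (a) holds.

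\emph{Automorphisms.} The defining sequence is the evaluation sequence of $H^0(E)=\CC^4$. So an element of $\mathfrak{sl}_3$ that lifts to $E$ preserves the span of the four quartics. Applying it to each $z_i^4$ shows that it is diagonal. The three monomials of $g$ must then have equal weights, which forces it to vanish. As $E$ is simple, $\fa$ consists of scalars.

\emph{A destabilising geodesic.} Let $e_0,\dots,e_3$ be the basis of $\cO^{\oplus4}$. For every $\delta$, the space $H^0(E^\delta(k))$ has a basis consisting of the products of the $e_j$ with monomials of degree $k$, omitting the multiples of $z_0^4e_0$. Let $G$ make this basis, and the monomial basis of $W_1$, orthonormal. Let $A$ be diagonal, with $z_0,z_1,z_2$ of weights $2,-1,-1$ and $e_0,\dots,e_3$ of weights $-8,4,4,-2$.

In the relation $z_0^4e_0+z_1^4e_1+z_2^4e_2+g_\delta e_3=0$, the terms containing $\delta$ have weight $3$ and the others have weight $0$. So the embedding at time $\sigma$ along the geodesic is that of $E^\delta$ by the monomial bases, with $\delta=e^{-3\sigma/2}$. It converges smoothly to the embedding of $E^0$, for which $A/2$ is induced by an automorphism $\zeta$. Comparing \eqref{eq:Z1} with \eqref{eq:weight} gives $\mu(A)=-w_k(\zeta)$, the weight being that of the triple $(\PP^2,\cO(1),E^0)$.

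The weights of the $z_j$ sum to $0$ and those of the $e_j$ to $-2$. Hence $\tr A_1=0$ and $\tr A_2=-2N_1$. To compute the integrals in \eqref{eq:weight}, choose a pair inducing $SU(3)$-invariant metrics on $L$ and on $\det E^0=\cO(4)$. Then $dV_1$ and $dV_2$ are multiples of $\omega^2$, and $a_1=kf$, $\tr a_2=(3k+4)f-2$ for a function $f$ of mean zero. Therefore
\[
\mu(A)=-2V_2\Bigl(1-\frac{3N_1}{N_2}\Bigr).
\]
Now $N_2=4N_1-h^0(\cO(k-4))>3N_1$, and $V_2>0$ for large $k$ since $\gamma_0>0$. So $\mu(A)<0$ and the triple is unstable. The convex function $\cZ$ is then unbounded below, and so has no critical point.
\end{proof}

In this example (c) is vacuous. By Theorem~\ref{th:main}(2), condition (b) therefore fails for every solution of (a) when $\alpha$ is generic and positive. So (b) does not follow from (a) and (c).

\appendix
\section{Remaining calculations}\label{sec:app}

\begin{proof}[Proof of \eqref{eq:hessian}]
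Let $x=(f,\psi)\in\ker D\Phi^0$, with $f\in\fh$ and associated fields $v$ and $\xi=v+\bar v$. Then $D\omega=\Lie_\xi\omega$ and $Df_h=\xi f$. In a unitary gauge the Chern connection varies by $\frac12(\dbar\psi-\partial\psi)$, while the covariant Lie derivative of $F$ along $\xi$ is $d_\nabla\iota_\xi F$. So the variation of $F$ differs from its Lie derivative by $d_\nabla b$, where
\[
b=\tfrac12(\dbar\psi-\partial\psi)-\iota_\xi F
\]
is a one-form with skew-hermitian values.

Both the variation and the Lie derivative preserve the Hermitian-Einstein equation, so $\Lambda d_\nabla b=0$. Then $D\chi-\Lie_\xi\chi=i\,d\tr b$ is an exact $(1,1)$-form with zero trace, and hence vanishes.

Consequently every ingredient of the integrand in \eqref{eq:Xi0}, except $\ch_2$, varies by its Lie derivative, and $D\ch_2=\Lie_\xi\ch_2-d\tr(b\wedge F)$. The Lie derivative of a top form integrates to zero. Thus
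\[
D\Xi^0(x)(f)=\gamma_0\int_Xdf\wedge\tr(b\wedge F)\wedge\omega^{[n-2]} .
\]
The field $\xi'=2i(\bar v-v)$ satisfies $\iota_{\xi'}\omega=df$. Contracting it with $\tr(b\wedge F)\wedge\omega^{[n-1]}$, which is zero for reasons of degree, gives
\[
df\wedge\tr(b\wedge F)\wedge\omega^{[n-2]}=\bigl(\tr(b\wedge\iota_{\xi'}F)-\tr(b(\xi')F)\bigr)\wedge\omega^{[n-1]} .
\]
As $\Lambda F$ is a constant scalar, the last term is a multiple of $df\wedge\tr b\wedge\omega^{[n-1]}$. It integrates to zero because $d\tr b=0$.

Finally $\iota_{\xi'}F=2i(b^{0,1}-b^{1,0})-i\,d_\nabla\psi$. The term $d_\nabla\psi$ contributes nothing, since $\Lambda d_\nabla b=0$. We are left with
\[
4i\gamma_0\int_X\tr(b^{1,0}\wedge b^{0,1})\wedge\omega^{[n-1]}=-4\gamma_0\|b^{0,1}\|_0^2,
\]
and $2b^{0,1}=\dbar\psi-2\iota_vF$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Xi0special}]
By \eqref{eq:Bexp}, $B_i=\hat c_i(\Id+\eps B_i^1+\eps^2B_i^2+\cdots)$ with
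\[
B_i^1=i\Lambda F_i+\tfrac12S-\varphi_i^1,\qquad B_i^2=A(E_i)+\Box\varphi_i^1-\varphi_i^2-\varphi_i^1B_i^1 .
\]
When $\tau=0$ we have $\varphi_2^1-\varphi_1^1=u/r$. So $\tr B_2^1=rB_1^1$, and $\hat c_2-\hat c_1=O(\eps^2)$ by \eqref{eq:meanzero}. Up to a constant, $\Xi^0$ is therefore
\[
\tr B_2^2-rB_1^2=\tr A(E)-rA(E_1)+\Box u-\kappa\{\chi^2\}-uB_1^1 .
\]
Substituting \eqref{eq:trA} gives \eqref{eq:Xi0special}.
\end{proof}

\end{document}
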